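# The first equations of matrix product states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The traces of the words of length $L$ in $d$ matrices of size $n$ are the coordinates of a uniform matrix product state. We ask in which degree the first equation satisfied by these states appears. The answer is $(\frac14+o(1))\,n^2/L$, for every $d\ge2$, provided that $\log n\ll L\ll n/\log n$. The lower bound comes from a positivity argument in the group algebra of the symmetric group, which reduces the question to an estimate on symmetric functions. We also treat site-dependent matrices, for which the answer is governed by increasing subsequences of random permutations, and relations between traces of several lengths. Describing all the equations remains open.

## 1. Introduction

### 1.1. Problem statement and main result

Fix an alphabet $\{1,\dots,d\}$. To each nonempty word $w$, taken up to cyclic rotation, we attach a variable $t_w$, whose *weight* is the length $|w|$. A nonzero polynomial in these variables is a *relation in size $n$* if it vanishes under the substitution
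$$t_w\longmapsto \operatorname{tr}(X_{w_1}X_{w_2}\cdots X_{w_{|w|}})$$
for all complex $n\times n$ matrices $X_1,\dots,X_d$.

We are interested in relations involving only words of a given length $L$. Let $\delta(n,d,L)$ be the least degree of such a relation, with $\delta=\infty$ if there is none. Such a relation of degree $k$ has weight $kL$.

Two bounds are classical. By the theorem of Razmyslov and Procesi [Ra, Pr], every relation has weight at least $n+1$, so that $\delta>n/L$. In the other direction, cutting the words in two halves gives a matrix $(t_{uv})_{u,v}$ whose values have rank at most $n^2$. When there are enough words, its minors are relations of degree $n^2+1$.

Our main result locates the first relation asymptotically.

**Theorem A.** *Let $n\to\infty$, and let $L=L(n)$ satisfy $L/\log n\to\infty$ and $L\log n/n\to0$. Then, uniformly in $d\ge2$,*
$$\delta(n,d,L)=\Big(\frac14+o(1)\Big)\frac{n^2}{L}.$$

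**Remark 1.1.** The lower bound does not use the assumption $L/\log n\to\infty$. The upper bound holds whenever $L/\log n\to\infty$ and $L=o(n^2)$.

**Remark 1.2.** With a large alphabet, there are explicit relations of the right order for every $L\ge2$. Take a product of $k$ traces of length $L$ in $kL$ distinct letters, and antisymmetrize in all letters except the first one of each trace. The result is a nonzero polynomial, and it is a relation as soon as $k(L-1)>n^2$.

### 1.2. Motivation

The tensors with coordinates $\operatorname{tr}(X_{w_1}\cdots X_{w_L})$ are the *uniform matrix product states* of bond dimension $n$ on a ring of $L$ sites. Their Zariski closure is a subvariety of the space of cyclically invariant tensors, and $\delta(n,d,L)$ is the initial degree of its ideal.

Critch and Morton [CM] and Czapliński, Michałek and Seynnaeve [CMS] found equations of this variety in small cases. Gesmundo, Landsberg and Walter [GLW] obtained rank conditions, and De Lazzari, Motwani and Seynnaeve [DMS] studied the linear equations. Determining the equations systematically from the trace algebra is Problem 20 in the list [Ge]. Theorem A settles one part of this problem, namely where the ideal begins. In particular, it shows that the ideal begins well before the minors above.

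The number $\delta$ also has an operational meaning. It is the least number of copies of a translation-invariant state on which some measurement has a possible outcome that never occurs for uniform matrix product states of bond dimension $n$. Single-copy witnesses of this kind were studied by Navascués and Vértesi [NV].

A second motivation comes from matrix invariants. De Mello Koch, Rudra and Mahu [KRM] point out that the traces of length at most about $2\log_d n$ already outnumber the dimension of the invariant ring, although no relation exists below weight $n+1$. These short traces are thus algebraically dependent. Theorem B below shows that their dependence is invisible up to a weight of order $n^2/\log n$.

### 1.3. Proof strategy

By polarization, a relation of weight $m$ becomes a function $f$ on the symmetric group $\mathfrak S_m$. It is supported on permutations whose cycles all have length $L$, and its Fourier transform is supported on Young diagrams with more than $n$ rows. We must show that these two conditions are incompatible when $2\sqrt m$ is smaller than $n$ by a constant factor.

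We detect long columns through the contents of the boxes, using a central element $Z$ built from the Jucys–Murphy elements. Okounkov [Ok] used these elements in a similar way to study the edge of random Young diagrams. The condition on the Fourier transform makes $\langle Zf,f\rangle$ large.

The difficulty is that $f$ is otherwise arbitrary. However, $Z$ has nonnegative coefficients. By a Perron–Frobenius argument, the largest value of $\langle Zf,f\rangle/\|f\|^2$, under the condition on cycle lengths alone, is attained at a class function. On class functions, $Z$ is given by a vertex operator formula of Lascoux and Thibon [LT], which is easy to bound.

The existence of relations follows from a count of dimensions. It rests on a change in the growth of the invariant ring at weight $n^2/4$. This transition is known in the physics literature [Su, AMMPV, BY], and we prove the inequality that we need.

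### 1.4. Further results and discussions

#### 1.4.1. Words of several lengths

The lower bound holds in the following more general form.

**Theorem B.** *Consider a relation in size $n$, of weight $m$, over any alphabet. Assume that its words have at most $s$ different lengths, all at most $L$.*

1. *If $L\le n$, then*
$$m\ge \frac{n^2}{4e\,s\,(2L)^{L/n}}.$$
2. *If $n\to\infty$ and $L\log(2L)=o(n)$, then $m\ge(\frac14-o(1))\,n^2/s$.*

For instance, take $L$ as in Theorem A and allow all lengths up to $L$. The least weight of a relation then lies between $(\frac14-o(1))\,n^2/L$ and $(\frac14+o(1))\,n^2$.

#### 1.4.2. The site-dependent case

We may also use different matrices at each site. For $L\ge2$, let $\rho(n,d,L)$ be the least degree of a nonzero polynomial on $(\mathbb C^d)^{\otimes L}$ vanishing on all tensors with coordinates
$$\operatorname{tr}\big(X^{(1)}_{w_1}\cdots X^{(L)}_{w_L}\big).$$

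For fixed $L$, lower bounds follow from degenerations to diagonal tensors, due to Strassen [St] for $L=3$ and to Vrana and Christandl [VC] in general. For long rings we obtain the exact asymptotics.

**Theorem C.** *Let $n\to\infty$. Assume that $L/\log n\to\infty$ and that $(\log L)/n\to\gamma\in[0,\infty)$. Define $\theta\ge0$ by $2(\theta-\tanh\theta)=\gamma$. Then, uniformly in $d\ge2$,*
$$\rho(n,d,L)=(1+o(1))\,\frac{n^2}{4\cosh^2\theta}.$$
*In particular, $\rho\sim n^2/4$ when $\gamma=0$.*

We shall also see that $\rho=n+1$ when $L$ is large enough in terms of $n$.

#### 1.4.3. Remaining questions

The relations of degree about $n^2/(4L)$ are obtained by counting, and we have no explicit formula for them. We do not determine the constant when $L=O(\log n)$, nor when $L$ is of order $n/\log n$ or larger. Finally, we do not know whether the factor $s$ in Theorem B can be removed.

## 2. Notations and preliminaries

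For a partition $\lambda$ of $m$, we write $\ell(\lambda)$ for its number of rows, $\chi_\lambda$ for the corresponding irreducible character of $\mathfrak S_m$, and $\dim\lambda$ for its degree. The box in row $i$ and column $j$ has content $c(\square)=j-i$. The centralizer of a permutation of cycle type $\mu$ has order $z_\mu$.

We identify $\mathbb C[\mathfrak S_m]$ with the space of functions on $\mathfrak S_m$. We give it the Hermitian product for which the permutations are orthonormal.

### 2.1. From relations to permutations

Let $I_n\subset\mathbb C[\mathfrak S_m]$ be the sum of the simple two-sided ideals indexed by partitions with more than $n$ rows. By Schur–Weyl duality, $I_n$ is the kernel of the action on $(\mathbb C^n)^{\otimes m}$.

For $\sigma\in\mathfrak S_m$, let $t_\sigma$ be the product of the variables $t_{i\,\sigma(i)\,\sigma^2(i)\cdots}$ over the cycles of $\sigma$. The following lemma is part of the Razmyslov–Procesi theorem. We recall its proof because it is used again in Section 5.

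**Lemma 2.1.** *Suppose that there is a relation in size $n$, of weight $m_0$, whose words have their lengths in a set $S$. Then, for some $1\le m\le m_0$, there is a nonzero $f\in I_n\subset\mathbb C[\mathfrak S_m]$ supported on permutations whose cycle lengths lie in $S$.*

*Proof.* By scaling the matrices, we may assume that the relation is homogeneous in each letter. Let $m$ be its weight.

If a letter occurs $r$ times, replace it by a sum of $r$ new letters. Expand, and keep the part that is linear in each of the $m$ new letters. We obtain a polynomial $\sum_\sigma f(\sigma)t_\sigma$ that vanishes on $n\times n$ matrices and involves only lengths in $S$. It is nonzero, because identifying the new letters with the old ones gives a nonzero multiple of the original relation.

For $r,c\in\{1,\dots,n\}^m$, the coefficient of $\prod_i (X_i)_{r(i),c(i)}$ in the evaluation of $t_\sigma$ is
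$$\mathbf 1[c=r\circ\sigma].\tag{2.1}$$
These numbers are the matrix entries of $\sigma$ acting on $(\mathbb C^n)^{\otimes m}$. Hence $f\in I_n$. ∎

### 2.2. Contents and symmetric functions

The Jucys–Murphy elements are $J_j=\sum_{i<j}(i\ j)$, for $1\le j\le m$. By a theorem of Jucys [Ju], the element $\sum_j J_j^r$ is central for each $r\ge0$, and it acts on the irreducible representation $\lambda$ by the scalar $\sum_{\square\in\lambda}c(\square)^r$.

We use the Hall product on symmetric functions, for which the Schur functions $s_\lambda$ are orthonormal [Ma]. The adjoint of multiplication by $F$ is written $F^\perp$. For the power sums, we have $p_j^\perp=j\,\partial/\partial p_j$.

The Frobenius characteristic identifies class functions on $\mathfrak S_m$ with symmetric functions of degree $m$, and preserves the Hermitian product up to a constant factor. It sends $\chi_\lambda$ to $s_\lambda$, and the indicator of the class $\mu$ to $p_\mu/z_\mu$.

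Set $\varsigma(x)=2\sinh(x/2)$. Given a real number $\beta\ne0$, define
$$a_j=\frac{\varsigma(j\beta)}{j},\qquad \sum_{r\ge0}E_rz^r=\exp\Big(\sum_{j\ge1}a_jp_jz^j\Big),\qquad V_\beta=\sum_{r\ge0}E_rE_r^\perp .$$
The next formula is known, see [LT]. We include a proof to fix the normalization.

**Lemma 2.2.** *For every partition $\lambda$,*
$$V_\beta\, s_\lambda=\Big(1+\varsigma(\beta)^2\sum_{\square\in\lambda}e^{\beta c(\square)}\Big)s_\lambda .$$

*Proof.* We work with $N\ge|\lambda|$ generic variables $x_1,\dots,x_N$. Put $u=e^{\beta/2}$ and $q=u^2$. Let $F_z$ be obtained from $F=s_\lambda$ by the substitution $p_j\mapsto p_j+(u^j-u^{-j})z^{-j}$. Then $V_\beta F$ is the residue at $0$ of
$$F_z\,\prod_{i=1}^N\frac{1-zx_i/u}{1-zx_iu}\ \frac{dz}{z}.$$

The residue at infinity is $-q^{-N}F$. Let $T_i$ be the substitution $x_i\mapsto qx_i$, and let $\Delta$ be the Vandermonde determinant. At $z=1/(ux_i)$ we have $F_z=T_iF$, and the residue there is
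$$-(1-q^{-1})\prod_{j\ne i}\frac{1-x_j/(qx_i)}{1-x_j/x_i}\;T_iF=-(q-1)\,q^{-N}\,\frac{T_i(\Delta F)}{\Delta}.$$

The bialternant formula gives $\sum_iT_i(\Delta s_\lambda)=\big(\sum_iq^{\lambda_i+N-i}\big)\Delta s_\lambda$. Since the residues sum to zero, $V_\beta$ multiplies $s_\lambda$ by
$$q^{-N}+(q-1)\sum_{i=1}^Nq^{\lambda_i-i}=1+(q-1)\sum_{i=1}^N\big(q^{\lambda_i-i}-q^{-i}\big)=1+\frac{(q-1)^2}{q}\sum_{\square\in\lambda}q^{c(\square)}.$$
Finally, $(q-1)^2/q=\varsigma(\beta)^2$. ∎

### 2.3. Increasing subsequences

Let $\Lambda_k$ be the length of the longest increasing subsequence of a uniform random permutation of size $k$. By the Robinson–Schensted correspondence,
$$Q(k,n):=\mathbb P(\Lambda_k>n)=\frac1{k!}\sum_{\lambda\vdash k,\ \ell(\lambda)>n}(\dim\lambda)^2 .$$
This quantity is nondecreasing in $k$.

We use two large deviation results, from the work of Deuschel and Zeitouni [DZ] and of Seppäläinen [Se].

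- For $0<x<2$, there is $c>0$ such that $\mathbb P(\Lambda_k\le x\sqrt k)\le e^{-ck}$ for large $k$.
- For $x>2$, the quantity $k^{-1/2}\log\mathbb P(\Lambda_k>x\sqrt k)$ tends to $-2x\operatorname{arccosh}(x/2)+2\sqrt{x^2-4}$.

By the first result, for each $\varepsilon>0$ there is $c_1>0$ such that, for large $n$,
$$1-Q(k,n)\le e^{-c_1n^2}\qquad\text{for all } k\ge\Big(\frac14+\frac\varepsilon2\Big)n^2.\tag{2.2}$$
By the second one and the continuity of the rate, for each $\theta>0$ we have
$$\frac1n\log Q\Big(\Big\lfloor\frac{n^2}{4\cosh^2\theta}\Big\rfloor,\,n\Big)\longrightarrow-2(\theta-\tanh\theta).\tag{2.3}$$
Neither result is needed for Theorem B.

## 3. The weight of a relation

In this section, $S$ is a nonempty set of at most $s$ positive integers, all at most $L$.

### 3.1. Reduction to class functions

**Lemma 3.1.** *Let $A\subset\mathfrak S_m$ be a nonempty union of conjugacy classes. Let $Z=\sum_\pi Z(\pi)\,\pi$ be a central element with nonnegative coefficients. Among the nonzero functions $f$ supported on $A$, the maximum of $\langle Zf,f\rangle/\|f\|^2$ is attained at a class function.*

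*Proof.* The form $\langle Zf,f\rangle$ has matrix $M=\big(Z(\sigma\tau^{-1})\big)_{\sigma,\tau\in A}$. This matrix is symmetric, since every permutation is conjugate to its inverse. The maximizers are thus the nonzero vectors of its top eigenspace.

The entries of $M$ are nonnegative, so replacing $f$ by $|f|$ does not decrease the form. Hence the top eigenspace contains a nonzero nonnegative function. Since $M$ commutes with conjugation, the sum of the conjugates of this function lies in the same eigenspace. This sum is a nonzero class function. ∎

### 3.2. An estimate on symmetric functions

**Lemma 3.2.** *Let $F\in\mathbb C[p_j:j\in S]$ be homogeneous of degree $m$. For every real $\beta\neq0$,*
$$\langle V_\beta F,F\rangle\le\exp\Big(\frac{2\,\varsigma(L|\beta|)}{L}\sqrt{sm}\Big)\,\|F\|^2 .$$

*Proof.* Let $\mathcal H$ be the space of elements of $\mathbb C[p_j:j\in S]$ of degree at most $m$. It is stable under
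$$B=\sum_{j\in S}a_jp_j^\perp,$$
and it is annihilated by $p_j^\perp$ for $j\notin S$.

The functions $E_r^\perp F$ have distinct degrees, and their sum is $e^BF$. Therefore
$$\langle V_\beta F,F\rangle=\sum_r\|E_r^\perp F\|^2=\|e^BF\|^2 .$$

It remains to bound the norm of $B$ on $\mathcal H$. The operator $\sum_jp_jp_j^\perp$ multiplies each homogeneous function by its degree. For $G\in\mathcal H$, the Cauchy–Schwarz inequality thus gives
$$\|BG\|^2\le\Big(\sum_{j\in S}a_j^2\Big)\sum_{j\in S}\|p_j^\perp G\|^2\le\Big(\sum_{j\in S}a_j^2\Big)\,m\,\|G\|^2 .$$

The function $\varsigma(x)/x$ increases for $x>0$, so $|a_j|\le\varsigma(L|\beta|)/L$ for $j\le L$. Hence $\|B\|\le\sqrt{sm}\;\varsigma(L|\beta|)/L$. We conclude with $\|e^BF\|\le e^{\|B\|}\|F\|$. ∎

### 3.3. Conclusion

**Proposition 3.3.** *Suppose that there is a relation in size $n$, of weight $m$, whose words have their lengths in $S$. Then, for every $0<\tau\le2L$,*
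$$2\sqrt{sm}\ \ge\ \frac{n\tau-L\log(2L/\tau)}{2\sinh(\tau/2)}.\tag{3.1}$$

*Proof.* Let $f\in I_n$ be given by Lemma 2.1. Since the left-hand side of (3.1) increases with $m$, we may assume that $f\in\mathbb C[\mathfrak S_m]$. Put $\beta=\tau/L\le2$ and
$$Z=1+\varsigma(\beta)^2\sum_{j=1}^m\cosh(\beta J_j).$$
This element is central. Its coefficients are nonnegative, because each $J_j$ is a sum of transpositions. It acts on the representation $\lambda$ by the scalar
$$Z_\lambda=1+\varsigma(\beta)^2\sum_{\square\in\lambda}\cosh(\beta c(\square)).$$

A diagram with more than $n$ rows has boxes of contents $0,-1,\dots,-n$. For such a diagram,
$$Z_\lambda\ \ge\ 1+\frac{\varsigma(\beta)^2}{2}\sum_{c=-n}^{n}e^{\beta c}\ =\ 1+\varsigma(\beta)\sinh\big((n+\tfrac12)\beta\big)\ \ge\ 1+\beta\sinh(n\beta)\ \ge\ \frac\beta2\,e^{n\beta}.$$
The simple ideals of $\mathbb C[\mathfrak S_m]$ are pairwise orthogonal, and $f\in I_n$. Hence
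$$\frac{\langle Zf,f\rangle}{\|f\|^2}\ge\frac\beta2\,e^{n\beta}.\tag{3.2}$$

We now bound the same quotient from above. Let $A$ be the set of permutations whose cycle lengths lie in $S$. Under the Frobenius characteristic, the class functions supported on $A$ correspond to the homogeneous elements of degree $m$ in $\mathbb C[p_j:j\in S]$. By Lemma 2.2, multiplication by $Z$ corresponds to $\frac12(V_\beta+V_{-\beta})$. Lemmas 3.1 and 3.2 therefore give
$$\frac{\langle Zf,f\rangle}{\|f\|^2}\le\exp\Big(\frac{2\,\varsigma(\tau)}{L}\sqrt{sm}\Big).\tag{3.3}$$
Comparing the logarithms of (3.2) and (3.3) yields (3.1). ∎

*Proof of Theorem B.* For the first statement, take $\tau=1+\frac Ln\log(2L)$. Since $L\le n$, we have $1\le\tau\le1+\log(2L)\le2L$. The numerator in (3.1) is at least $n$, and the denominator is at most $e^{\tau/2}$. Thus $4sm\ge n^2e^{-\tau}$, which is the claim.

For the second statement, fix $0<\tau\le2$. Then $L\log(2L/\tau)=o(n)$, so (3.1) gives
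$$\liminf_{n\to\infty}\frac{2\sqrt{sm}}{n}\ge\frac{\tau}{2\sinh(\tau/2)}.$$
The right-hand side tends to $1$ as $\tau\to0$. ∎

## 4. Existence of relations

A relation in two letters is also a relation over any larger alphabet. In this section we therefore take $d=2$.

### 4.1. Counting invariants beyond weight $n^2/4$

Let $h(m,n)$ be the dimension of the space of homogeneous polynomials of degree $m$ in two $n\times n$ matrices that are invariant under simultaneous conjugation.

The Molien–Weyl formula gives
$$h(m,n)=\sum_{\mu\vdash m}2^{\ell(\mu)}u_\mu,\qquad u_\mu=\frac1{z_\mu}\int_{U(n)}|p_\mu(g)|^2\,dg,\tag{4.1}$$
where $p_\mu(g)=\prod_i\operatorname{tr}(g^{\mu_i})$ and $dg$ is the Haar probability measure. Expanding $p_\mu$ in Schur functions, we get
$$u_\mu=\frac1{z_\mu}\sum_{\ell(\lambda)\le n}\chi_\lambda(\mu)^2 .$$
In particular, $u_\mu\le1$ for all $\mu$, and $u_{(1^a)}=1-Q(a,n)$.

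**Lemma 4.1.** *For each $\varepsilon>0$ there is $c>0$ such that, for large $n$,*
$$h(m,n)\le2^m e^{-cn^2}\qquad\text{whenever}\quad\Big(\frac14+\varepsilon\Big)n^2\le m\le n^2 .$$

*Proof.* Let $c_1$ be as in (2.2). Choose $0<\eta\le\varepsilon/2$ so small that
$$\eta\log\frac{e(1+\eta)}{\eta}\le\frac{c_1}{2}.$$
Write $\mu=(1^{m-r})\cup\nu$, where $\nu$ is a partition of $r$ with no part equal to $1$. We split the sum (4.1) according to $r$.

First suppose that $r>\eta n^2$. Then $\ell(\mu)\le m-r/2$. There are $e^{O(n)}$ partitions of $m$, so these terms contribute at most
$$e^{O(n)}\,2^{\,m-\eta n^2/2}.$$

Now suppose that $r\le R:=\lfloor\eta n^2\rfloor$. We have $z_\mu=(m-r)!\,z_\nu$ and $|p_\nu(g)|\le n^{\ell(\nu)}$. Hence, by (2.2),
$$u_\mu\le\big(1-Q(m-r,n)\big)\frac{n^{2\ell(\nu)}}{z_\nu}\le e^{-c_1n^2}\,\frac{n^{2\ell(\nu)}}{z_\nu}.$$
Moreover,
$$\sum_{r\le R}\ \sum_{\nu\vdash r}\frac{n^{2\ell(\nu)}}{z_\nu}=\sum_{r\le R}\binom{n^2+r-1}{r}=\binom{n^2+R}{R}\le\Big(\frac{e(1+\eta)}{\eta}\Big)^{\eta n^2}\le e^{c_1n^2/2}.$$
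These terms therefore contribute at most $2^me^{-c_1n^2/2}$. Adding the two bounds proves the lemma. ∎

### 4.2. Proof of Theorem A

The lower bound is the second statement of Theorem B, with $s=1$ and $m=\delta L$.

For the upper bound, fix $0<\varepsilon<\frac12$, and set
$$k=\Big\lceil\Big(\frac14+\varepsilon\Big)\frac{n^2}{L}\Big\rceil,\qquad m=kL.$$
For large $n$, the integer $m$ lies in the range of Lemma 4.1.

There are at least $2^L/L$ binary words of length $L$ up to rotation. The number of monomials of degree $k$ in the corresponding variables is therefore at least
$$\frac{(2^L/L)^k}{k!}\ge\frac{2^m}{m^k}=2^me^{-o(n^2)},$$
where the last equality uses $L/\log n\to\infty$.

Each of these monomials evaluates to an invariant of degree $m$. By Lemma 4.1, there are more than $h(m,n)$ monomials when $n$ is large, so their evaluations are linearly dependent. Thus $\delta(n,d,L)\le k$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

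## 5. The site-dependent case

We now study $\rho(n,d,L)$, for $d\ge2$ and $L\ge2$. The coordinates of $(\mathbb C^d)^{\otimes L}$ are the variables $t_w$ attached to the words $(1,w_1)\cdots(L,w_L)$ over the alphabet $\mathbb Z/L\mathbb Z\times\{1,\dots,d\}$. The polarization of Section 2.1 therefore applies.

### 5.1. Multilinear equations

Polarizing an equation of degree $k$ produces $k$ letters at each site. A multilinear monomial is then of the form $t_\sigma$, with $\sigma(i,a)=(i+1,\pi_i(a))$. As all the cycles of $\sigma$ have length $L$, the tuple $(\pi_i)$ belongs to
$$\mathcal A_L=\{(\pi_1,\dots,\pi_L)\in\mathfrak S_k^{\,L}:\ \pi_L\cdots\pi_1=1\}.$$

For such a permutation $\sigma$, the coefficient (2.1) is a product of $L$ factors. The $i$-th factor is a matrix entry of $\pi_i$ acting on $(\mathbb C^n)^{\otimes k}$, and the $L$ entries can be chosen independently. We obtain the following criterion.

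> $(*)$ A function $f$ on $\mathcal A_L$ gives a polynomial vanishing on $n\times n$ matrices if and only if $f$ maps to zero in $(\mathbb C[\mathfrak S_k]/I_n)^{\otimes L}$.

**Proposition 5.1.** *Let $k\ge2$.*

1. *If $L\,Q(k,n)<1$, then $\rho(n,d,L)>k$.*
2. *If $L\,Q(k,n)\ge k^3$, then $\rho(n,d,L)\le k$.*

*Proof.* Write $Q=Q(k,n)$.

(1) Suppose that $\rho\le k$. Then there is a homogeneous equation of degree exactly $k$, and hence a nonzero function $f$ as in $(*)$.

Let $P$ be the central idempotent of $I_n\subset\mathbb C[\mathfrak S_k]$. Its coefficient at the identity is $Q$. Let $P_i$ denote multiplication by $P$ in the $i$-th factor of $\mathbb C[\mathfrak S_k]^{\otimes L}$. The $P_i$ are commuting orthogonal projections, and $(*)$ says that $\prod_i(1-P_i)f=0$. Consequently,
$$\|f\|^2\le\sum_{i=1}^L\langle P_if,f\rangle .$$

Two distinct elements of $\mathcal A_L$ differ in at least two coordinates. So only the identity term of $P$ contributes to $\langle P_if,f\rangle$, which therefore equals $Q\|f\|^2$. We obtain $LQ\ge1$, as required.

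(2) Put $b=\lceil\log_2k\rceil\le k$ and $M=\lfloor L/b\rfloor$. Since $L\ge k^3$, we have $M\ge L/(2b)$, and
$$MQ\ge\frac{k^2}{2}>\log k!\,.$$

The set $\mathcal A_M$ has $(k!)^{M-1}$ elements. The space $(\mathbb C[\mathfrak S_k]/I_n)^{\otimes M}$ has dimension
$$\big(k!\,(1-Q)\big)^M\le(k!)^Me^{-MQ}<(k!)^{M-1}.$$
By $(*)$, there is a nonzero multilinear equation of degree $k$ on a ring of $M$ sites, with $k$ letters at each site.

Cut the ring of $L$ sites into $M$ consecutive blocks, each of length at least $b$. In each block, choose $k$ distinct binary words and substitute them for the $k$ letters. Distinct variables are sent to distinct variables, so we obtain a nonzero equation of degree $k$. ∎

**Corollary 5.2.** *If $n\ge2$ and $L\ge(n+1)^3\,(n+1)!$, then $\rho(n,d,L)=n+1$.*

*Proof.* We have $Q(n,n)=0$ and $Q(n+1,n)=1/(n+1)!$. ∎

### 5.2. Short rings

The second part of Proposition 5.1 requires $L\ge k^3$. For shorter rings, we use Lemma 4.1 again.

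**Proposition 5.3.** *For each $0<\varepsilon<\frac12$ there is $C>0$ such that, for large $n$ and all $L\ge C\log n$,*
$$\rho(n,d,L)\le\Big\lceil\Big(\frac14+\varepsilon\Big)n^2\Big\rceil .$$

*Proof.* We may take $d=2$. Call $k$ the right-hand side.

A homogeneous polynomial of degree $k$ in the coordinates evaluates to a polynomial of degree $k$ in the two matrices of each site. The latter is invariant under $U(n)^L$, acting by $X^{(i)}\mapsto g_iX^{(i)}g_{i+1}^{-1}$.

By the Molien–Weyl formula, the space of these invariants has dimension $\operatorname{tr}(K^L)$, where $K$ is the operator on $L^2(U(n))$ with kernel
$$K(g,g')=\sum_{\mu\vdash k}\frac{2^{\ell(\mu)}}{z_\mu}\,p_\mu(g)\,\overline{p_\mu(g')} .$$
This operator is positive semidefinite and has finite rank. By (4.1), its trace is $h(k,n)$. Lemma 4.1 therefore gives
$$\operatorname{tr}(K^L)\le h(k,n)^L\le2^{kL}e^{-cn^2L}.$$

On the other hand, there are at least $2^{kL}/k!$ monomials of degree $k$ in the coordinates, and $\log k!\le2n^2\log n$. Their evaluations are linearly dependent as soon as $cL>2\log n$. ∎

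### 5.3. Proof of Theorem C

For $\theta'>0$, put $k=\lfloor n^2/(4\cosh^2\theta')\rfloor$. By (2.3),
$$\frac1n\log\big(L\,Q(k,n)\big)\longrightarrow\gamma-2(\theta'-\tanh\theta').$$

If $\theta'>\theta$, this limit is negative, and Proposition 5.1(1) gives $\rho>k$ for large $n$. Letting $\theta'$ decrease to $\theta$ proves the lower bound.

If $0<\theta'<\theta$, the limit is positive, and Proposition 5.1(2) gives $\rho\le k$ for large $n$. Letting $\theta'$ increase to $\theta$ proves the upper bound when $\gamma>0$. When $\gamma=0$, the upper bound is Proposition 5.3. ∎
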